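\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ka}{K\"{a}hler}
\renewcommand{\phi}{\varphi}

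\begin{document}

\title[Pluriclosed and balanced metrics and maximal torus actions]{Pluriclosed and balanced metrics on complex manifolds with a maximal torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact complex manifolds with a maximal torus action admit a pluriclosed metric, and which admit a balanced one. This settles both existence problems for all LVMB manifolds and all complex moment-angle manifolds, with no rationality or projectivity assumption on the fan. We also prove a Nakai--Moishezon criterion for pluriclosed classes on these manifolds. An example shows that a pluriclosed manifold can be a principal torus bundle over a manifold with no pluriclosed metric.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about special Hermitian metrics on the non-\Ka\ relatives of toric varieties. An effective action of a compact torus $\TT$ on a connected manifold $M$ is called \textit{maximal} if $\dim\TT+\dim\TT_x=\dim M$ at some point $x$. Compact complex manifolds with a holomorphic maximal torus action were classified by H.~Ishida \cite{ish1}. They include complex tori, smooth complete toric varieties, diagonal Hopf manifolds and Calabi--Eckmann manifolds, as well as the LVM and LVMB manifolds of \cite{me,bo} and the complex moment-angle manifolds of \cite{pu}.

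Few of these manifolds are \Ka, so one asks which weaker metrics they carry. For locally conformally \Ka\ (LCK) metrics, N.~Istrati showed that toric LCK manifolds admit Vaisman metrics \cite{is1}, and then extended this to maximal actions \cite{is2}. We treat pluriclosed metrics, for which $\del\db\omega=0$, and balanced metrics, for which $d\omega^{n-1}=0$.

Here only special cases seem to have been known. A pluriclosed toric variety is projective, by a theorem of I.~Chiose \cite{ch}, and Calabi--Eckmann manifolds were studied by G.~Cavalcanti \cite{ca}. D.~Grantcharov, G.~Grantcharov and Y.~S.~Poon \cite{ggp} constructed pluriclosed metrics on torus bundles over \Ka\ manifolds whose Chern classes satisfy a quadratic relation. The closest work is that of F.~Thiella \cite{th}, who finds obstructions and examples for both kinds of metrics on regular LVMB manifolds. These are principal torus bundles over toric varieties, and his main existence result for pluriclosed metrics needs the base to be projective. In general, however, the bundle is replaced by a foliation with non-closed leaves, and this foliation need not be transversely \Ka\ \cite{ish2}. We solve both problems in general.

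A manifold $M$ as above is described by a fan $\Delta$ in the Lie algebra $\Lt$ of $\TT$, with primitive generators $v_1,\dots,v_N$, and by a subspace $\Lr\subset\Lt$ with a complex structure, such that $\Delta$ projects to a complete fan in $\Lt/\Lr$. Put
\[\DD:=\Big\{x\in\RR^N\ \Big|\ \sum x_iv_i\in\Lr\Big\}.\]
A \textit{non-edge} is a pair $\{i,j\}$ such that no cone contains both $v_i$ and $v_j$. A wall between two maximal cones is \textit{flat} if these cones span the same subspace of $\Lt$, and \textit{folded} otherwise.

\begin{theoremA}\label{A}
A compact complex manifold with a maximal torus action admits a pluriclosed metric if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] There are a positive definite Hermitian form $\kappa$ on $\Lr$ and real numbers $a_{ij}$ such that
\begin{equation}\label{Q}
\kappa\Big(\sum x_iv_i,\sum x_iv_i\Big)=\sum_{\{i,j\}\text{ non-edge}}a_{ij}x_ix_j\qquad\text{for all }x\in\DD.
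\end{equation}
\item[(ii)] There is a piecewise linear function on $\Delta$ which is strictly convex across every flat wall.
\end{enumerate}
\end{theoremA}

Nothing is required across the folded walls, so the fan need not be polytopal. In fact we determine the whole cone of pluriclosed classes. For non-\Ka\ surfaces this was done by N.~Buchdahl \cite{bu}, and this cone is the one expected to govern the existence time of the pluriclosed flow \cite{st}.

\begin{theoremA}\label{B}
Let $M$ be a compact complex manifold with a maximal torus action, and let $O\subset M$ be an orbit of minimal dimension, which is a complex torus. An Aeppli class in $H^{1,1}_A(M,\RR)$ contains a Hermitian metric if and only if it restricts to a \Ka\ class on $O$ and is positive on every rational curve of $M$.
\end{theoremA}

\begin{theoremA}\label{C}
For a compact complex manifold $M$ with a maximal torus action, the following are equivalent:
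\begin{enumerate}
\item[(a)] $M$ admits a balanced metric;
\item[(b)] $M$ admits a strongly Gauduchon metric;
\item[(c)] there are $a_1,\dots,a_N>0$ with $\sum a_iv_i=0$ in $\Lt$.
\end{enumerate}
\end{theoremA}

The method has a parallel in \cite{is1}. There the torus action is complexified, the manifold is studied through the open orbit, and a better metric is obtained by averaging along a subgroup of the complexified torus which does not preserve the given one. That subgroup acts as a circle. We average instead along all the non-compact directions, against a compactly supported weight, and we start from a singular form read off from the fan. Each maximal cone gives a flat semipositive form, and \eqref{Q} says that these fit together into a discontinuous pluriclosed form. Its average is smooth, and gains positivity across every folded wall. When the weight is spread widely enough, this gain outweighs the curvature of any fixed divisor class there. Only the flat walls remain, and they correspond to rational curves.

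Section 2 recalls the structure of maximal torus actions. Section 3 sets up the averaging, and Section 4 shows that every Aeppli class is represented by an averaged form. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{C} in Section 6. In Section 7 we specialise to moment-angle manifolds, and we construct a pluriclosed torus bundle over a non-projective toric threefold.

\section{Preliminaries}

\subsection{Definitions and Notations}

Throughout, $(M,J)$ is a compact connected complex manifold of complex dimension $n$, and Hermitian metrics are identified with positive $(1,1)$-forms. A metric $\omega$ is \textit{strongly Gauduchon} if $\omega^{n-1}$ is the $(n-1,n-1)$-part of a closed real form \cite{po}. A Hermitian form on a complex vector space is a $J$-invariant real symmetric bilinear form, possibly indefinite.

The Aeppli group $H^{1,1}_A(M,\RR)$ is the space of real $\del\db$-closed $(1,1)$-forms, modulo the forms $\db\gamma+\del\bar\gamma$ with $\gamma$ of type $(1,0)$. It is finite dimensional and Hausdorff, and we write $\alpha\equiv\alpha'$ for equality in it. A $d$-exact $(1,1)$-form is $\equiv0$. Hence a connected group of biholomorphisms fixes the class of every closed form, although it may move other classes.

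\subsection{Maximal Torus Actions}\label{charts}

We normalise the lattice of $\Lt$ so that its elements generate $2\pi$-periodic flows.

\begin{theorem}[\cite{ish1}]
Suppose that $\TT$ acts holomorphically and maximally on $M$. Then there are a nonsingular fan $\Delta$ in $\Lt$ and a subspace $\Lr\subset\Lt$ with a complex structure $J$ such that:
\begin{enumerate}
\item the projection $\xi\mapsto\bar\xi$ from $\Lt$ to $V:=\Lt/\Lr$ maps $\Delta$ isomorphically onto a complete fan;
\item $M$ is equivariantly biholomorphic to $X(\Delta)/\exp\Lh$, where $X(\Delta)$ is the toric variety of $\Delta$ and $\Lh=\{r+iJr\mid r\in\Lr\}\subset\Lt\otimes\CC$.
\end{enumerate}
Conversely, all such data define a compact complex manifold with a maximal action of $\TT$.
\end{theorem}

We identify the cones with their images in $V$, and write $j\in\tau$ when $v_j$ is a generator of $\tau$. Let $d=\dim V$. If $d=0$ then $M$ is a complex torus and the theorems are clear, so we assume $d\geq1$.

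The group $G:=\TT^\CC/\exp\Lh$ acts on $M$ with a free dense open orbit $M_0$, which we identify with $G$. Its Lie algebra is $W:=(\Lt\otimes\CC)/\Lh$. We view elements of $W$ as real holomorphic vector fields on $M$, and linear forms on $W$ as $1$-forms on $M_0$. We have $\Lt\subset W$ and $\Lr=\Lt\cap J\Lt$. Let $w:W\to W/\Lr=V\otimes\CC$ be the projection. Then $y:=\operatorname{Im}w$ induces a map $y:M_0\to V$ whose fibres are the $\TT$-orbits. Thus invariant functions on $M_0$ are functions on $V$, and for $\xi\in\Lt$ the field $J\xi$ acts on them as $\del_{\bar\xi}$.

Let $\sigma$ be a maximal cone. An element of $W$ is uniquely of the form $\zeta+\sum_{j\in\sigma}w_jv_j$ with $\zeta\in\Lr$ and $w_j\in\CC$. We denote the projection onto $\zeta$ by $\pi_\sigma:W\to\Lr$, and put $z_j=e^{iw_j}$. The affine chart of $\sigma$ in $X(\Delta)$ gives an open set $U_\sigma\subset M$. It is the quotient of $\CC^d\times\Lr$, with coordinates $(z,\zeta)$, by a group acting on $\Lr$ as a lattice of translations and on $\CC^d$ by unitary diagonal matrices. In these coordinates
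\[y=-\sum_{j\in\sigma}\log|z_j|\,\bar v_j,\qquad \pi_\sigma=d\zeta .\]
For a face $\tau\subset\sigma$, let $O_\tau$ be the $G$-orbit on which $z_j=0$ exactly for $j\in\tau$, and let $U_\tau$ be the union of the $O_{\tau'}$ with $\tau'\subset\tau$. The $\TT$-orbits of minimal dimension are the complex tori $O_\sigma$. We write $D_i$ for the divisor $\{z_i=0\}$, along which the field $v_i$ vanishes.

Fix a Euclidean metric on $V$. For a wall $F=\sigma\cap\sigma'$, let $n_F\in V^*$ be a unit conormal and put $\nu_F:=n_F\circ w$. If $v_p\in\sigma$ and $v_q\in\sigma'$ are the generators outside $F$, then $\nu_F$ is a constant multiple of $dz_p/z_p$, so it is smooth on $U_F$. We abbreviate $|\nu_F|^2:=\frac i2\nu_F\wedge\bar\nu_F$. If $F$ is flat, the two charts have the same coordinate $\zeta$, and $z_q=z_p^{-1}$. The $z_p$-axis and the $z_q$-axis then form a rational curve $C_F$ tangent to $v_p$.

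A form is \textit{basic} if it is killed by $\iota_r$ and $\LL_r$ for all $r\in\Lr$. We need the following part of a theorem of R.~Krutowski and T.~Panov.

\begin{theorem}[\cite{kp}]\label{KP}
On a compact complex manifold with a maximal torus action, the $\db$-cohomology of basic forms vanishes in every bidegree $(p,q)$ with $p\neq q$.
\end{theorem}

\section{Averaging along the Complexified Torus}

Averaging an invariant form over $G$ against a weight amounts to taking the convolution of its coefficients on $V$. Fix a smooth even probability density $\rho$ on $V$ which is positive exactly on the open unit ball, and put $\rho_R(y)=R^{-d}\rho(y/R)$. For a cone $\vartheta$, let $\delta_\vartheta$ be the Lebesgue measure of dimension $\dim\vartheta$ on it, and put
\[\chi^R_\vartheta:=\delta_\vartheta*\rho_R .\]
A \textit{piecewise linear} map is a continuous map on $V$ which is linear on each cone. If $\psi$ is one, $\psi^\sigma$ denotes the linear map which agrees with it on the maximal cone $\sigma$.

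\begin{lemma}\label{smooth}
The function $\chi_\vartheta^R$ extends smoothly to $M$, with support in $U_\vartheta$. For $\psi$ piecewise linear, $(\psi-\psi^\sigma)*\rho_R$ extends smoothly to $U_\sigma$. Near a point of $O_\tau$, these functions do not depend on the $z_j$ with $j\in\tau$. The same holds with any test function in place of $\rho_R$.
\end{lemma}

\begin{proof}
Put $\tau_L=\{\sum_{j\in\tau}y_j\bar v_j\mid y_j\geq L\}$. Near a point of $O_\tau$, the convolutions only involve points of $K+\tau_L$, where $K$ is a fixed compact set and $L$ is as large as we like. The sets $\vartheta+\spn\tau$ with $\vartheta\supset\tau$ cover $V$. So for large $L$, the set $K+\tau_L$ meets only cones $\vartheta\supset\tau$, and on it such a cone coincides with $\vartheta+\spn\tau$. Hence $\delta_\vartheta$ vanishes there if $\tau\not\subset\vartheta$, and is invariant under translations along $\tau$ otherwise. If $\tau\subset\sigma$, then $\psi-\psi^\sigma$ is linear on each $\vartheta\supset\tau$ and zero on $\tau$, so it has the same invariance. The convolutions are therefore smooth functions of the $\log|z_j|$ with $j\notin\tau$.
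\end{proof}

In particular the $\chi_\sigma^R$, for $\sigma$ maximal, form a partition of unity subordinate to the $U_\sigma$.

\begin{lemma}\label{dom}
There is $C>0$ such that, for every maximal cone $\sigma$, every wall $F\subset\sigma$ and every $R>0$,
\[\chi_\sigma^R\leq C\chi_\sigma^{3R},\qquad \chi_F^R\leq\frac CR\,\chi_\sigma^{3R}.\]
\end{lemma}

\begin{proof}
Since $\chi_\sigma^R(y)=\chi^1_\sigma(y/R)$ and $\chi_F^R(y)=R^{-1}\chi_F^1(y/R)$, we may take $R=1$. We have $\rho(y)\leq C\rho_3(y-e)$ whenever $|e|\leq1$, which gives the first inequality. For the second, let $e$ be the unit vector on the ray of $\sigma$ outside $F$, and integrate over $F+[0,1]e\subset\sigma$.
\end{proof}

We now define two kinds of averaged forms. The distributional Hessian of a piecewise linear function $\psi$ is $\sum_Fb_F(\psi)\,n_F\otimes n_F\,\delta_F$, and $\psi$ is strictly convex across $F$ exactly when $b_F(\psi)>0$. By Lemma \ref{smooth}, the form
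\begin{equation}\label{beta}
\beta_\psi^R:=2i\del\db(\psi*\rho_R)=\sum_Fb_F(\psi)\,\chi_F^R\,|\nu_F|^2
\end{equation}
extends from $M_0$ to a smooth closed form on $M$.

\begin{remark}\label{divisors}
As $\rho$ is even, $\psi*\rho_R=\psi^\sigma+(\psi-\psi^\sigma)*\rho_R$. Hence $\psi*\rho_R-\psi*\rho_{R'}$ is smooth on $M$, and $\beta_\psi^R\equiv\beta_\psi^{R'}$. Let $\psi_i$ be the piecewise linear function with $\psi_i(\bar v_j)=\delta_{ij}$. The function $u_i:=\exp(-2\psi_i*\rho_R)$ is smooth on $M$, because on $U_\sigma$ we have
\begin{equation}\label{ui}
u_i=|z_i|^2e^{-2g_i}\ \text{ if }i\in\sigma,\qquad u_i=e^{-2g_i}\ \text{ if }i\notin\sigma,\qquad g_i:=(\psi_i-\psi_i^\sigma)*\rho_R .
\end{equation}
So $u_i$ is the squared norm of the canonical section of $\mathcal O(D_i)$ for some metric, and $\beta_{\psi_i}^R$ represents $2\pi[D_i]$.
\end{remark}

Next, let $\kappa$ be a Hermitian form on $\Lr$, and let $\omega_\sigma$ be the pull-back of its fundamental form by $\pi_\sigma$. It is smooth on $U_\sigma$. Averaging the discontinuous form which equals $\omega_\sigma$ over each $\sigma$ gives the smooth invariant form
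\[\omega_\kappa^R:=\sum_\sigma\chi_\sigma^R\,\omega_\sigma .\]

\begin{definition}
A Hermitian form $\kappa$ on $\Lr$, not necessarily positive, is \textit{admissible} if \eqref{Q} holds for some numbers $a_{ij}$.
\end{definition}

\begin{proposition}\label{pluri}
If $\kappa$ is admissible, then $\del\db\omega_\kappa^R=0$. The same holds with any smooth compactly supported probability density in place of $\rho_R$.
\end{proposition}

\begin{proof}
Let $A$ be the symmetric bilinear form on $\RR^N$ whose quadratic form is the right side of \eqref{Q}. Fix a maximal cone $\sigma_0$, and put $x(y)=(\psi_i(y))_i$ and $x^0(y)=(\psi_i^{\sigma_0}(y))_i$. Each of these vectors is supported on a cone, so is isotropic for $A$, and their difference lies in $\DD$. Define
\[s(y)=\sum x_i^0(y)v_i,\qquad f(y)=\sum x_i(y)v_i-s(y),\qquad \phi(y)=-2A\big(x(y),x^0(\cdot)\big).\]
Then $s:V\to\Lt$ is a linear section, and $f:V\to\Lr$ and $\phi:V\to V^*$ are piecewise linear. By \eqref{Q}, $\kappa(f(y),f(y))=\langle\phi(y),y\rangle$. Polarising on each cone, in linear coordinates on $V$, we get
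\begin{equation}\label{strain}
\kappa(\del_jf,\del_lf)=\tfrac12(\del_j\phi_l+\del_l\phi_j).
\end{equation}
Since $\phi$ is Lipschitz, this also holds for its distributional derivatives.

Write the elements of $W$ as $\zeta+s(w)$, and choose coordinates on $\Lr$ with $\kappa=\sum\epsilon_a|\zeta^a|^2$, $\epsilon_a\in\RR$. As $s+f^\sigma$ takes values in $\spn\sigma$, we have $\pi_\sigma=d\zeta-\sum_j\del_jf^\sigma\,dw^j$. With $\tilde f=f*\rho_R$, it follows that on $M_0$
\[\omega^R_\kappa=\frac i2\sum_a\epsilon_a\Big(d\zeta^a\wedge d\bar\zeta^a-\sum_j\del_j\tilde f^a\,dw^j\wedge d\bar\zeta^a-\sum_j\overline{\del_j\tilde f^a}\,d\zeta^a\wedge d\bar w^j\Big)+\frac i2\sum_{j,l}h_{jl}\,dw^j\wedge d\bar w^l,\]
where $h_{jl}=\big(\sum_a\epsilon_a\,\del_jf^a\,\del_l\bar f^a\big)*\rho_R$. The real part of $h$ is given by \eqref{strain}. Its imaginary part is a closed $2$-form on $V$, since $df^a\wedge d\bar f^a=d(f^ad\bar f^a)$ as currents. So there are smooth complex functions $\gamma_l$ on $V$ with $h_{jl}=\del_j\gamma_l+\del_l\bar\gamma_j$.

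For any function $\gamma$ on $V$ we have $\sum\del_j\gamma\,dw^j=2i\del\gamma$. Hence $\omega_\kappa^R$ is, on $M_0$, the sum of a constant form, a $\del$-exact form and a $\db$-exact form. It is therefore $\del\db$-closed on $M_0$, and on $M$ by density.
\end{proof}

\section{Aeppli Classes}

For $r\in\Lr$ let $Z=\frac12(r-iJr)$. On $\Lr$-invariant forms, both $\iota_Z$ and $\iota_{\bar Z}$ anticommute with $\del$ and $\db$. So if $\alpha$ is an $\Lr$-invariant real $(1,1)$-form with $\del\db\alpha=0$, the functions
\[\kappa_\alpha(r,r'):=\alpha(r,Jr'),\qquad r,r'\in\Lr,\]
are pluriharmonic on $M$, hence constant. They define a Hermitian form $\kappa_\alpha$ on $\Lr$. Since $\pi_\sigma$ is the identity on $\Lr$, the form associated with $\omega_\kappa^R$ is $\kappa$.

\begin{proposition}\label{necessary}
If $\alpha$ is $\TT$-invariant, then $\kappa_\alpha$ is admissible.
\end{proposition}

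\begin{proof}
For $\xi,a,b\in\Lt$, let $g_\xi(a,b)$ be the value of $\alpha(a,Jb)$ at the point $\exp(J\xi)\in M_0$. The pull-back of $\alpha$ to $\Lt\otimes\CC$ has a Hermitian matrix of coefficients which depends only on the imaginary part $\xi$, and whose real part is $g$. Taking real parts of the coefficients of $\del\db\alpha=0$ gives
\[\del_i\del_kg_{jl}-\del_j\del_kg_{il}-\del_i\del_lg_{jk}+\del_j\del_lg_{ik}=0 .\]
These are Saint-Venant's compatibility conditions. Hence there is a smooth map $\mu:\Lt\to\Lt^*$ with
\[g(a,b)=\tfrac12\big(\del_a\mu(b)+\del_b\mu(a)\big).\]
Put $\mu_i=\mu(v_i)$. Differentiating, we obtain
\begin{equation}\label{hess}
\del_a\del_b\mu_i=\del_ag(b,v_i)+\del_bg(a,v_i)-\del_{v_i}g(a,b).
\end{equation}
Here $g(a,b)$ is a smooth function on $M$, and $\del_a$ is the derivative along $Ja$, which is tangent to $D_i$. Since $v_i$ vanishes on $D_i$, the right side of \eqref{hess} is a smooth function on $M$ which vanishes on $D_i$.

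The flow of $Jv_i$ multiplies $z_i$ by $e^{-t}$. So the Hessian of $\mu_i$ at $\xi+tv_i$ decays exponentially as $t\to\infty$, locally uniformly in $\xi$. Consequently
\[\lambda_i:=\lim_{t\to\infty}d\mu_i(\xi+tv_i)\in\Lt^*\]
exists and does not depend on $\xi$. If $\xi=\sum\xi_jv_j$ lies in a maximal cone $\sigma$ containing $v_i$, the whole trajectory stays in the compact set $\{|z_j|\leq1,\ j\in\sigma\}$ of $U_\sigma$, and thus
\[|d\mu_i(\xi)-\lambda_i|\leq Ce^{-\xi_i}.\]
Suppose that $v_i$ and $v_j$ lie in a common cone, possibly with $i=j$. Taking $\xi=t(v_i+v_j)$ and $t\to\infty$, we find
\begin{equation}\label{edge}
\lambda_i(v_j)+\lambda_j(v_i)=2\lim g_\xi(v_i,v_j)=0.
\end{equation}

For $r\in\Lr$ we have $Jr\in\Lt$, so $\del_rg=0$. Hence $\del_{v_i}\del_r\mu_i=\del_rg(v_i,v_i)=0$, and $\lambda_i(r)=\del_r\mu_i(0)$. Now take $x\in\DD$ and $r=\sum x_iv_i$. Then
\[\sum_{i,j}x_ix_j\lambda_i(v_j)=\sum_ix_i\,\del_r\mu_i(0)=g_0(r,r)=\kappa_\alpha(r,r).\]
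By \eqref{edge}, only non-edges contribute to the left side.
\end{proof}

\begin{lemma}\label{kernel}
If $\alpha$ is $\Lr$-invariant and $\kappa_\alpha=0$, then $\alpha\equiv\beta^1_\psi$ for some piecewise linear $\psi$.
\end{lemma}

\begin{proof}
We first make $\alpha$ basic. Let $Z_a$ be the holomorphic fields given by a complex basis of $\Lr$, and let $\theta^a$ be the corresponding components of $\sum_\sigma\chi_\sigma^1\pi_\sigma$. These are smooth invariant $(1,0)$-forms with $\theta^a(Z_b)=\delta^a_b$, so the $d\theta^a$ are basic. The $(0,1)$-form $\iota_{Z_a}\alpha$ is basic, because $\kappa_\alpha=0$, and it is $\del\db$-closed. The conjugate of $\db\iota_{Z_a}\alpha$ is thus a basic holomorphic $2$-form, which vanishes by Theorem \ref{KP}. By the same theorem, $\iota_{Z_a}\alpha=\db q_a$ for a basic function $q_a$. Then
\[\alpha':=\alpha+\db\Big(\sum q_a\theta^a\Big)+\del\Big(\sum\bar q_a\bar\theta^a\Big)\]
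is real and is killed by every $\iota_{Z_a}$, so it is basic.

Next we make it closed, using Theorem \ref{KP} in bidegrees $(2,1)$, $(3,0)$ and $(0,2)$. We have $\del\alpha'=\db B$ for a basic $(2,0)$-form $B$. The form $\del B$ is holomorphic, hence zero, and so $B=\del\gamma$ with $\gamma$ basic. Therefore $\alpha'':=\alpha'+\db\gamma+\del\bar\gamma$ is closed and basic. Averaging over $\TT$ does not change its class, so we may assume it invariant.

For $a,b\in\Lt$ the function $\alpha''(a,b)$ is then constant. It vanishes on $O_\sigma$, whose tangent space is $\Lr$. As $M_0$ retracts onto a $\TT$-orbit, $\alpha''$ is exact on $M_0$. Its de Rham class is therefore a combination of the $[D_i]$, and Remark \ref{divisors} applies.
\end{proof}

\begin{proposition}\label{normal}
For every class in $H^{1,1}_A(M,\RR)$ there are an admissible $\kappa$ and a piecewise linear $\psi$ such that $\omega_\kappa^R+\beta_\psi^{R'}$ represents it for all $R,R'>0$.
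\end{proposition}

\begin{proof}
If $\del\db\alpha=0$, Cartan's formula gives $\LL_Z\LL_{\bar Z}\alpha\in\operatorname{Im}\del+\operatorname{Im}\db$. Thus $\LL_r^2+\LL_{Jr}^2=0$ on $H^{1,1}_A(M,\RR)$ for $r\in\Lr$. Both $\LL_r$ and $\LL_{Jr}$ are skew-adjoint for a $\TT$-invariant scalar product, so both vanish. Averaging over the closure of $\exp\Lr$ in $\TT$, we can therefore represent the class by an $\Lr$-invariant form $\alpha$.

Put $\kappa=\kappa_\alpha$. The $\TT$-average of $\alpha$ has the same associated form, so $\kappa$ is admissible by Proposition \ref{necessary}. Proposition \ref{pluri} and Lemma \ref{kernel} now give $\alpha\equiv\omega_\kappa^1+\beta_\psi^1$.

By Remark \ref{divisors}, it remains to see that $\omega_\kappa^R\equiv\omega_\kappa^1$. Write $\omega(\varrho)$ for the form built from $\kappa$ and a density $\varrho$. Translating $\varrho$ by $e\in V$ amounts to acting by an element of $G$. By Lemma \ref{kernel}, the class
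\[\ell(e):=[\omega(\varrho(\cdot-e))]-[\omega(\varrho)]\]
contains a closed form, so it is fixed by $G$. Hence $\ell$ is additive and, being continuous, linear. Integrating against an even density $\varrho'$ gives $\omega(\varrho*\varrho')\equiv\omega(\varrho)$. In particular $\omega(\rho_R)\equiv\omega(\rho_R*\rho_1)\equiv\omega(\rho_1)$.
\end{proof}

\section{Proof of Theorems A and B}

Both theorems rest on the following positivity statement.

\begin{proposition}\label{positive}
Let $\kappa$ be positive definite, and let $\psi$ be strictly convex across every flat wall. For $R$ large enough there is a smooth function $u$ on $M$ such that
\[\omega_\kappa^{3R}+\beta_\psi^R+i\del\db u>0 .\]
\end{proposition}

\begin{proof}
Put $\eta:=\omega_\kappa^{3R}+\beta_\psi^R$.

\smallskip
\underline{Fact 1}: If $F=\sigma\cap\sigma'$ is folded, then $|\nu_F|^2\leq C(\omega_\sigma+\omega_{\sigma'})$ on $M_0$.

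The map $\pi_\sigma-\pi_{\sigma'}$ vanishes on $\Lr\oplus\spn_\CC F=\ker\nu_F$, so it equals $\nu_F\otimes r$ for some $r\in\Lr$. The two projections have different kernels, because $F$ is folded. Hence $r\neq0$, and the inequality follows from the positivity of $\kappa$.

\smallskip
\underline{Fact 2}: There is $\varepsilon>0$ such that, for large $R$,
\begin{equation}\label{semi}
\eta\geq\frac12\,\omega_\kappa^{3R}+\varepsilon\sum_F\chi_F^R\,|\nu_F|^2 ,
\end{equation}
where the sum runs over all walls.

Choose $\varepsilon>0$ with $\varepsilon\leq b_F(\psi)$ for all flat walls. For a folded wall, Fact 1 and Lemma \ref{dom} give
\[\big(b_F(\psi)-\varepsilon\big)\chi_F^R|\nu_F|^2\geq-\frac CR\big(\chi_\sigma^{3R}\omega_\sigma+\chi_{\sigma'}^{3R}\omega_{\sigma'}\big)\geq-\frac CR\,\omega_\kappa^{3R},\]
with $C$ independent of $R$. Summing over the walls in \eqref{beta} proves \eqref{semi} on $M_0$, hence on $M$. We fix such an $R$.

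\smallskip
\underline{Fact 3}: Let $u_i$ be as in Remark \ref{divisors}. Then $i\del\db\sum u_i$ is positive on every non-zero vector on which $\eta$ vanishes.

Let $X\in T^{1,0}_xM$ be such a vector, and choose a maximal cone $\sigma$ with $\chi_\sigma^R(x)>0$. Then $x\in U_\sigma$ and $\chi^{3R}_\sigma(x)>0$. By \eqref{semi}, in the chart of $\sigma$,
\begin{equation}\label{null}
d\zeta(X)=0,\qquad \nu_F(X)=0\ \text{ whenever }\chi_F^R(x)>0 .
\end{equation}
Consider the functions $g_i$ of \eqref{ui}. By \eqref{beta} and \eqref{null}, $\del\db g_i(X,\bar X)=0$. We claim that also $\del g_i(X)=0$. We have
\[2i\,\del g_i=\sum_{\sigma'}\chi_{\sigma'}^R\,(\psi_i^{\sigma'}-\psi_i^\sigma)\circ w .\]
A term with $\chi^R_{\sigma'}(x)=0$ contributes nothing: either $x\in U_{\sigma'}$ and its $1$-form is smooth near $x$, or $\chi^R_{\sigma'}$ vanishes near $x$.

Suppose that $\chi_{\sigma'}^R(x)>0$. By Lemma \ref{smooth}, there is $x'\in M_0$ at which all the functions $\chi^R_\vartheta$ take the same values as at $x$. The open ball of radius $R$ around $y(x')$ meets the interiors of $\sigma$ and $\sigma'$. A generic segment in this ball joins them, crossing only relative interiors of walls, and each such wall $F$ has $\chi_F^R(x)>0$. Across $F$, the linear part of $\psi_i$ jumps by a multiple of $n_F$. So $(\psi_i^{\sigma'}-\psi_i^\sigma)\circ w$ is a combination of forms $\nu_F$ which vanish on $X$. This proves the claim.

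It now follows from \eqref{ui} that
\[\del\db\Big(\sum_iu_i\Big)(X,\bar X)=\sum_{i\in\sigma}e^{-2g_i}|dz_i(X)|^2 .\]
This is positive, since $X\neq0$ and $d\zeta(X)=0$.

\smallskip
Finally, the unit vectors on which $i\del\db\sum u_i\leq0$ form a compact set, and $\eta$ is positive on it by Facts 2 and 3. As $\eta\geq0$ everywhere, we can take $u=\delta\sum u_i$ with $\delta>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The conditions are clearly necessary. Conversely, represent the class by $\omega_\kappa^R+\beta_\psi^{R'}$ as in Proposition \ref{normal}. This form restricts to $O=O_\sigma$ as the constant form defined by $\kappa$, so $\kappa$ is positive definite.

Let $F=\sigma\cap\sigma'$ be a flat wall. By Lemma \ref{smooth}, the only maximal cones whose weights survive on $O_F$ are $\sigma$ and $\sigma'$, and the only such wall is $F$. Both $\pi_\sigma$ and $\pi_{\sigma'}$ vanish on the tangent spaces of $C_F$. Hence
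\[0<\int_{C_F}\big(\omega_\kappa^R+\beta_\psi^{R'}\big)=b_F(\psi)\int_{C_F}\chi_F^{R'}|\nu_F|^2 ,\]
and $b_F(\psi)>0$. Proposition \ref{positive} now gives a positive form in the class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $M$ has a pluriclosed metric, the preceding proof, applied to its class, gives $\kappa$ and $\psi$ satisfying (i) and (ii). Conversely, if (i) and (ii) hold, the positive form of Proposition \ref{positive} is pluriclosed by Proposition \ref{pluri}.
\end{proof}

\section{Proof of Theorem C}

We use two results on currents of bidegree $(1,1)$.

\begin{theorem}[\cite{mi}]\label{Mi}
A compact complex manifold is balanced if and only if it carries no non-zero positive current which is the $(1,1)$-part of a $d$-exact current.
\end{theorem}

\begin{theorem}[\cite{ab}]\label{AB}
A positive $\del\db$-closed current of bidegree $(1,1)$ supported on a compact divisor is a non-negative combination of the currents of integration over its components.
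\end{theorem}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (a) implies (b).

Suppose that (c) fails. By Stiemke's lemma there is $b\in\Lt^*$ such that the numbers $b(v_i)$ are non-negative and not all zero. Extend $b$ to a real linear form on $W$, and view it as a $1$-form on $M_0$. On $U_\sigma$ it is the sum of $\sum_{j\in\sigma}b(v_j)\,d\arg z_j$, a combination of the $d\log|z_j|$, and a smooth closed form. As a current it therefore satisfies $db=2\pi\sum b(v_i)[D_i]$. A closed form with positive $(n-1,n-1)$-part would have positive integral against this exact current. So (b) fails.

Now assume (c). This time we average a current supported over the rays of the fan. Let $\Omega$ be a $G$-invariant volume form on $M_0$, let $(r_a)$ be a complex basis of $\Lr$, and put
\[e_i(y):=\int_0^\infty\rho(y-t\bar v_i)\,dt,\qquad \Phi:=\sum_ia_ie_i\,\iota_{Jv_i}\iota_{v_i}\Omega+\rho(y)\sum_a\iota_{Jr_a}\iota_{r_a}\Omega .\]
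By Lemma \ref{smooth}, $e_i$ is smooth on $M$, with support in the open set $U_\tau$ of the ray $\tau$ through $v_i$. The constant form $\iota_{Jv_i}\iota_{v_i}\Omega$ does not involve $dz_i$ or $d\bar z_i$, so it is smooth on that set. Thus $\Phi$ is a smooth semipositive $(n-1,n-1)$-form on $M$, and $\int_{D_i}\Phi>0$ for each $i$. It is strictly positive near $\{y=0\}$, because the $v_i$ and the $r_a$ span $W$ over $\CC$.

For $\xi\in\Lt$ and a function $e$ on $V$ we have $d(e\,\iota_{J\xi}\iota_\xi\Omega)=(\del_{\bar\xi}e)\,\iota_\xi\Omega$. Since $\del_{\bar v_i}e_i=\rho$ and $\bar r_a=0$, we get
\[d\Phi=\rho\,\iota_{\sum a_iv_i}\Omega=0 .\]

Let $S$ be a positive current which is the $(1,1)$-part of an exact one. Then $\langle S,g^*\Phi\rangle=0$ for all $g\in G$. Every point of $M_0$ has a neighbourhood on which some $g^*\Phi$ is strictly positive, so $S$ vanishes on $M_0$. By Theorem \ref{AB}, $S=\sum s_i[D_i]$ with $s_i\geq0$, and $\langle S,\Phi\rangle=0$ forces $S=0$. Theorem \ref{Mi} gives (a).
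\end{proof}

\section{Final Remarks}

\begin{remark}
Suppose that $\exp\Lr$ is closed and acts freely, so that $M$ is a principal torus bundle over a smooth toric variety $X$, with Chern class $c\in H^2(X,\RR)\otimes\Lr$. Then $\DD=H_2(X,\RR)$, and \eqref{Q} says that $\kappa(c,c)=0$ in $H^4(X,\RR)$. This is the kind of relation used in \cite{ggp,th}. Condition (ii) asks for a class which is positive on the invariant curves on which $c$ vanishes. It is automatic when $X$ is projective. When $\Lr=0$ it says that $X$ is projective, as predicted by \cite{ch}.
\end{remark}

Now take any complete simplicial fan in $\RR^d$, not necessarily rational, with generators $\bar v_1,\dots,\bar v_N$. Choose $e\geq0$ with $N+e-d$ even. Let $v_1,\dots,v_N$ be the first $N$ basis vectors of $\Lt=\RR^{N+e}$, and let $\Lr$ be the kernel of the map which sends $v_i$ to $\bar v_i$ and the other basis vectors to $0$. Every complex structure on $\Lr$ defines one on $\mathcal Z\times(S^1)^e$, where $\mathcal Z$ is the moment-angle manifold of the fan \cite{pu}. Following rigidity theory \cite{co}, we call a \textit{stress} a symmetric $N\times N$ matrix $(s_{ij})$ which vanishes on non-edges and satisfies $\sum_js_{ij}\bar v_j=0$ for all $i$.

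\begin{corollary}\label{stress}
One of these complex structures on $\mathcal Z\times(S^1)^e$ admits a pluriclosed metric if and only if the fan has no non-zero positive semidefinite stress.
\end{corollary}

\begin{proof}
The $v_i$ are linearly independent, so every wall is folded and (ii) is empty. Moreover $\Lr=\DD\oplus\RR^e$, and every scalar product on $\Lr$ is Hermitian for some complex structure. So (i) can be met exactly when the span of the non-edge monomials in $\operatorname{Sym}^2\DD^*$ contains a positive definite form. By separation of convex sets, this fails exactly when that span is annihilated by a non-zero positive semidefinite element of $\operatorname{Sym}^2\DD$. Such an element is a stress.
\end{proof}

A holomorphic principal torus bundle whose total space is \Ka, or balanced, has a base of the same kind, as one sees by integrating a power of the metric along the fibres. The last example shows that this is false for pluriclosed metrics.

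\begin{example}
In $V=\RR^3$, with indices modulo $3$, put
\[\bar v_i=e_i,\qquad \bar v_i'=-e_i-e_{i+1},\qquad \bar v_0=-e_1-e_2-e_3 .\]
Choosing one of $\bar v_i,\bar v_i'$ for each $i=1,2,3$ gives the eight maximal cones of a complete fan. Subdividing the cone of $\bar v_1',\bar v_2',\bar v_3'$ at $\bar v_0$ gives the smooth toric threefold $X$ of Miyake and Oda \cite{oda}. The three walls spanned by $\bar v_{i+1}'$ and $\bar v_{i+2}$ have the relations
\[\bar v_i+\bar v_i'-\bar v_{i+1}'-\bar v_{i+2}=0 ,\]
whose coefficients add up to zero on every generator. So no function is strictly convex across all three. By Theorem \ref{A}, $X$ has no pluriclosed metric.

Let $\Lr=\RR^4$ with basis $\varepsilon_1,\dots,\varepsilon_4$, and lift the fan of $X$ to $\Lt=V\oplus\Lr$, with lattice $\ZZ^7$, by
\[v_i=\bar v_i,\qquad v_i'=\bar v_i'+2\varepsilon_i,\qquad v_0=\bar v_0+\varepsilon_1+\varepsilon_2+\varepsilon_3 .\]
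The non-edges are the pairs $\{v_i,v_i'\}$ and $\{v_0,v_i\}$. Write $x_i,x_i',x_0$ for the coordinates of $x\in\RR^7$, and put $t_i=x_i'+x_0/2$. Then $x\in\DD$ exactly when $x_i=t_i+t_{i-1}$, and the corresponding element of $\Lr$ is $2\sum t_i\varepsilon_i$. On $\DD$ we have
\[\sum_{i=1}^3x_ix_i'+\frac12\sum_{i=1}^3x_0x_i=\sum_{i=1}^3\big(t_i^2+t_it_{i-1}\big)=\frac12\sum_{i=1}^3t_i^2+\frac12\Big(\sum_{i=1}^3t_i\Big)^2 ,\]
which is positive definite in $t$. Extend it to a scalar product $\kappa$ on $\Lr$, and take any orthogonal complex structure. Then (i) holds.

A wall is flat exactly when its relation has $t=0$, that is, when it is a multiple of $v_1'+v_2'+v_3'-2v_0=0$. These are the three walls containing $v_0$. The function equal to $-1$ at $\bar v_0$ and to $0$ at the other generators is strictly convex across them, so (ii) holds.

We obtain a compact pluriclosed $5$-fold which is a principal bundle of complex $2$-tori over $X$. The same computation with $x_0=0$ gives a pluriclosed complex structure on the moment-angle manifold $S^3\times S^3\times S^3\times S^1$ whose fan is not polytopal. By \cite{ish2}, the foliation defined by $\Lr$ on it is not transversely \Ka.
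\end{example}

\end{document}
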